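\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\G{{\mathcal{G}}}
\newcommand\be{{\mathbf{e}}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{trace}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Outliers of iid matrices under optimal moment hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that if an iid random matrix with finite fourth moment is perturbed by a matrix of bounded rank and norm, then its outliers converge almost surely to those of the perturbation. We find the exact hypothesis under which this holds. Convergence in probability needs only finite variance, and extends to perturbations of any rank and size whose resolvent obeys two sharp bounds. Almost sure convergence holds for all of Tao's perturbations if and only if the entries obey a tail condition lying strictly between $L^2$ and $L^2\log L$. Without a perturbation no such condition is needed: we prove that the spectral radius converges almost surely under finite variance alone, which answers a question of Bordenave, Chafa\"i and Garc\'ia-Zelada.
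\end{abstract}

\maketitle

\section{Introduction}

We study the eigenvalues that a deterministic perturbation creates outside the support of the circular law, when the entries of the random matrix may have heavy tails. The model is as follows.

\begin{definition}[iid matrix]
Let $x$ be a complex random variable with $\E x=0$ and $\E|x|^2=1$, and let $(x_{ij})_{i,j\geq1}$ be an infinite array of independent copies of $x$. We call the sequence of corners $X_n=(x_{ij})_{1\le i,j\le n}$ an \emph{iid matrix} with \emph{atom distribution} $x$.
\end{definition}

By the circular law of Tao and Vu \cite{TV}, the empirical distribution of the eigenvalues of $\frac1{\sqrt n}X_n$ converges almost surely to the uniform measure on the unit disk. Hence the spectral radius obeys $\liminf\rho(\frac1{\sqrt n}X_n)\geq1$ almost surely. The matching upper bound was proved by Geman \cite{Geman} and by Bai and Yin \cite{BY}, the latter assuming $\E|x|^4<\infty$. Without a fourth moment the operator norm of $\frac1{\sqrt n}X_n$ need not be bounded. Even so, Bordenave, Caputo, Chafa\"i and Tikhomirov \cite{BCCT} showed that $\rho(\frac1{\sqrt n}X_n)\to1$ in probability for symmetric $x$ with a moment of order above two, and Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} showed this for every $x$. Almost sure convergence is posed as an open problem in \cite[\S1.1]{BCG}. Our first result settles it.

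\begin{theorem}[No outliers]\label{radius}
For every iid matrix, $\rho(\frac1{\sqrt n}X_n)\to1$ almost surely.
\end{theorem}

We now add a deterministic $n\times n$ matrix $C_n$.

\begin{definition}[Outlier distance]\label{dist}
Let $\eps>0$, and suppose that for large $n$ the matrix $C_n$ has no eigenvalue with $1+\eps<|z|<1+3\eps$. List, with multiplicity, the eigenvalues of $C_n$ and those of $\frac1{\sqrt n}X_n+C_n$ in the region $|z|\geq1+2\eps$. If the lists have different lengths, set $d_n:=\infty$. Otherwise let $d_n$ be the least $d\geq0$ such that some bijection between the lists moves each point by at most $d$.
\end{definition}

Tao \cite[Theorem 1.7]{Tao} proved that $d_n\to0$ almost surely if $\E|x|^4<\infty$ and $C_n$ has bounded rank and bounded operator norm. Han \cite[Theorem 1.2]{Han} removed the fourth moment for two classes of perturbations: those with $O(1)$ non-zero entries, all bounded, and those whose entries are all $O(1/n)$.\footnote{Han's theorem is worded in the almost sure sense. It is derived from the convergence in law of the characteristic polynomial, and we read it as a statement in probability.} He expected the same to hold for every $C_n$ of bounded rank and norm.

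It is natural to hope that Tao's theorem stays true, word for word, once the fourth moment hypothesis is deleted. This turns out to be false. The correct hypothesis is
\begin{equation}\label{tail}
\int_1^\infty\Big(\sup_{u\geq T}u\,\P(|x|^2>u)\Big)\frac{dT}{T}<\infty .
\end{equation}
Our main theorem is stated for perturbations of bounded Frobenius norm, a class that contains all those of bounded rank and operator norm.

\begin{theorem}[Outliers for small perturbations]\label{main}
Let $X_n$ be an iid matrix.
\begin{enumerate}
\item[(i)] If $C_n$ is as in Definition \ref{dist} and $\|C_n\|_F=O(1)$, then $d_n\to0$ in probability.
\item[(ii)] If in addition \eqref{tail} holds, then $d_n\to0$ almost surely. The same is true without \eqref{tail} if $C_n$ has $O(1)$ non-zero entries, or if all its entries are $O(1/n)$.
\item[(iii)] If \eqref{tail} fails, there are deterministic nilpotent matrices $C_n$ $(n\geq 2)$ of rank one and norm one such that, almost surely, $\rho(\frac1{\sqrt n}X_n+C_n)>2$ for infinitely many $n$.
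\end{enumerate}
\end{theorem}

Thus the conclusion of Tao's theorem holds for all admissible $C_n$ if and only if \eqref{tail} holds.

\begin{remark}
Since $u\P(|x|^2>u)\le\E|x|^21_{|x|^2>u}$, condition \eqref{tail} follows from $\E|x|^2\log(2+|x|)<\infty$. It also holds whenever $u\P(|x|^2>u)$ is eventually non-increasing, because without the supremum the integral is at most $\E|x|^2$. It fails for the symmetric real variable such that $|x|^2$ equals $u_p:=\exp(2^p)$ with probability $6/(\pi^2p^2u_p)$ for $p=1,2,\ldots$, and is zero otherwise.
\end{remark}

Shifting the atom distribution by $\mu$ amounts to the perturbation $\mu\sqrt n\phi_n\phi_n^*$, where $\phi_n:=n^{-1/2}(1,\ldots,1)^*$. The next result was proved under a fourth moment in \cite[Theorem 1.9]{Tao}. Han \cite[Remark 1.3]{Han} asked whether a second moment is enough.

\begin{theorem}[Non-zero mean]\label{mean}
Let $X_n$ be an iid matrix and fix $\mu\in\C\setminus\{0\}$. Almost surely, one eigenvalue of $\frac1{\sqrt n}X_n+\mu\sqrt n\phi_n\phi_n^*$ equals $\mu\sqrt n+o(1)$, and the other $n-1$ have modulus at most $1+o(1)$.
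\end{theorem}

For convergence in probability, neither the rank nor the norm of $C_n$ matters. Only its resolvent $R_n(z):=(z-C_n)^{-1}$ does.

\begin{theorem}[Arbitrary perturbations]\label{general}
Let $X_n$ be an iid matrix, and fix $\eta>0$ and $0<\delta<1$. Let $K_n\subset\C$ be compact sets of diameter $O(1)$, with open $\eta$-neighbourhoods $\Omega_n$. Let $C_n$ be deterministic matrices with no eigenvalue in $\Omega_n$, such that
\begin{equation}\label{res}
\sup_{z\in\Omega_n}\|R_n(z)\|_F^2\le(1-\delta)n,\qquad \sup_{z\in\Omega_n}\|R_n(z)\|_{op}=o(\sqrt n).
\end{equation}
Then, with probability $1-o(1)$, none of the matrices $\frac t{\sqrt n}X_n+C_n$ with $|t|\le1$ has an eigenvalue in $K_n$. In particular, each connected component of $\C\setminus K_n$ then contains equally many eigenvalues of $C_n$ and of $\frac1{\sqrt n}X_n+C_n$.
\end{theorem}

For example, \eqref{res} holds for some $\delta$ and all large $n$ if $\Omega_n\subset\{|z|\geq1+\eta\}$, $C_n$ has rank $o(n)$, and $R_n$ is bounded in operator norm on $\Omega_n$. Both bounds in \eqref{res} are sharp. The factor $1-\delta$ cannot be replaced by $1+\delta$, by the circular law with $C_n=0$. The bound $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$; see Remark \ref{sharp}. Random outliers at that scale were studied in \cite[Theorem 1.11]{Tao} and in \cite{BC}.

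\begin{remark}
The closest predecessor of Theorem \ref{general} is the stability theorem of Bordenave and Capitaine \cite{BC}. It assumes a fourth moment, $\|C_n\|_{op}=O(1)$, convergence of the singular value distributions of $C_n-z$, and a decomposition of $C_n$ into a well conditioned part and a part of bounded rank. The first bound in \eqref{res} is the finite $n$ form of their description of the exterior of the limiting spectrum. Their conclusion is almost sure, whereas Theorem \ref{general} holds in probability. We do not determine the optimal hypothesis for almost sure convergence at this level of generality.
\end{remark}

\subsection{Methods}

Theorem \ref{general} is proved by the characteristic polynomial method of \cite{BCG}, whose second moment computation goes back to Basak and Zeitouni \cite{BZ}. That method rests on convergence in law, and the almost sure results need a different one. We use a sum over self-avoiding paths as an approximate inverse of $1-Y$, for the relevant random matrix $Y$. The error is multilinear in the entries of $X_n$. It is therefore a martingale in $n$, and its norm is convex in each entry. Convexity lets us pass to entries that are bounded multiples of random weights, and we then condition on the weights. The resulting failure probabilities are only barely summable, and we sum them by a telescoping argument (Lemma \ref{average}).

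Several ingredients have precedents. Matrices of self-avoiding paths were used by Massouli\'e \cite{Mas}, and identity \eqref{step} below is akin to the first step of the lace expansion \cite{BS}. Conditioning on the sizes of the entries and weighing cycles by them is the strategy of \cite{BCCT}. Our fourth moment bounds are variants of Bonami's lemma, and they are combined with symmetrisation much as in \cite[Chapters 9--10]{OD}.

\subsection{Notation}

We write $[n]:=\{1,\ldots,n\}$, and $\be_i$ for the standard basis vectors. Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$. The constant $C$ may depend on the law of $x$, on fixed parameters such as $r,\eps,\eta$, and on the constants in the hypotheses. In Sections \ref{ineq}--\ref{small} it never depends on $n$, $N$ or the degree $k$. We view a position $e=(i,j)$ as a directed edge, and for a set $I$ of edges we write $x_I:=\prod_{e\in I}x_e$, with the same convention for other arrays.

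\section{Inequalities for multilinear polynomials}\label{ineq}

We start with a standard form of the Cauchy--Schwarz inequality (cf.\ \cite{Fin}).

\begin{lemma}[Cauchy--Schwarz]\label{cs}
Consider finitely many variables, each ranging over a finite set, and non-negative functions $f_1,\ldots,f_m$, each a function of a specified subset of the variables. If every variable is specified for at least two of the functions, then $\sum\prod_if_i\le\prod_i\|f_i\|_{\ell^2}$.

In particular, if $g_1,\ldots,g_4$ are non-negative functions on the $k$-element subsets of a finite set of edges, then
\begin{equation}\label{four}
\sum_{*}\prod_{i=1}^4g_i(I_i)\le49^k\prod_{i=1}^4\|g_i\|_{\ell^2},
\end{equation}
where $*$ ranges over the quadruples $(I_1,\ldots,I_4)$ such that no edge lies in exactly one $I_i$.
\end{lemma}

\begin{proof}
Sum out one variable. By H\"older's inequality and $\ell^2\subset\ell^p$ for $p\geq2$, we may replace each function involving it by its $\ell^2$ norm in that variable. The first claim follows by induction.

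For \eqref{four}, take as variables the sets $P_J$ of edges lying in $I_i$ exactly for $i\in J$, where $J\subset[4]$ and $|J|\geq2$. Let $f_i$ equal $g_i(\bigcup_{J\ni i}P_J)$ when these seven sets are disjoint and have $k$ elements in total, and zero otherwise. Then $\|f_i\|_{\ell^2}^2=7^k\|g_i\|_{\ell^2}^2$.
\end{proof}

For the rest of the section we fix $r>1$ and $\eps>0$.

\begin{lemma}[Convex majorant]\label{major}
There are a constant $M\geq1$, a complex random variable $y$, a $\sigma$-algebra $\G$ and a $\G$-measurable $s\geq0$ such that $\E\Phi(x)\le\E\Phi(y)$ for all convex $\Phi:\C\to[0,\infty)$, and
$$\E(y|\G)=0,\qquad\E(|y|^2|\G)\le s,\qquad|y|\le M\sqrt s,\qquad\E s\le r.$$
Moreover, there is $c>0$ such that $\P(s>u)\le\P(|x|^2>cu)$ for all large $u$.
\end{lemma}

\begin{proof}
Choose $0<\beta<1/2$ with $(1-\beta)^{-1}+4\beta\le r$. Write $x=x'+x''$ with $x':=x1_{|x|\le T}-\E x1_{|x|\le T}$, where $T\geq1$ is so large that $\E|x''|^2\le\beta^2$. By convexity,
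$$\E\Phi(x)\le(1-\beta)\E\Phi\Big(\frac{x'}{1-\beta}\Big)+\beta\,\E\Phi\Big(\frac{x''}\beta\Big).$$
If $\xi$ has mean zero, $\xi'$ is an independent copy and $\pm$ is an independent uniform sign, then $\E\Phi(\xi)\le\E\Phi(\pm(\xi-\xi'))\le\E\Phi(\pm2\xi)$.

So we toss an independent coin. With probability $1-\beta$ we set $y:=x'/(1-\beta)$ and $s:=(1-\beta)^{-2}$. With probability $\beta$ we set $y:=\pm2x''/\beta$ and $s:=|y|^2$. Let $\G$ record the coin and, in the second case, the value of $x''$. Since $\E|x'|^2\le1$, $|x'|\le2T$ and $|x''|\le|x|+1$, the claims hold with $M=2T$.
\end{proof}

Attach an independent copy $(y_e,s_e,\G_e)$ to each edge $e$, and write $\E_\G$ for the expectation conditional on all the $\G_e$. If a non-negative function of finitely many $x_e$ is convex in each of them, then replacing the $x_e$ by the $y_e$ one at a time can only increase its expectation. We fix $\alpha\in(0,1/6]$ so small that
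\begin{equation}\label{alpha}
(7M)^{16\alpha}\le r^{1/2},
\end{equation}
and set
$$\psi(u):=\min(u^{1+\alpha},u^{1/2}).$$
This function is increasing, and $\psi(cu)\le c^2\psi(u)$ for $c\geq1$. Hence $\psi(u_1+\dots+u_m)\le m^2\sum_i\psi(u_i)$.

\begin{lemma}[Summing over $n$]\label{average}
Let $U_n$, $n\geq n_0\geq1$, be non-negative integrable random variables with $\E(U_{n+1}-u)_+\le\E(U_n-u)_+$ for all $u\geq0$. Then $\sum_{n\geq n_0}\E\psi(U_n/n)\ll\E U_{n_0}$, with a constant depending only on $\alpha$.
\end{lemma}

\begin{proof}
Put $g_n(u):=\E(U_n-u)_+$. For $c>0$ we have
$$c\,\P(U_n>c(n+1))\le g_n(cn)-g_n(c(n+1))\le g_n(cn)-g_{n+1}(c(n+1)).$$
The right side telescopes, so $\sum_n\P(U_n>c(n+1))\le\E U_{n_0}/c$. Integrate this against $\psi'(c)\,dc$, and use $\int_0^\infty\psi'(c)\,dc/c<\infty$ and $\psi(U_n/n)\le4\psi(U_n/(n+1))$.
\end{proof}

We will apply the lemma in the following situation. Fix $q,h\geq0$, and consider a family of sequences of positive integers, all of the same length and each with exactly $h$ distinct terms outside $[q]$. Assume that the family is invariant under all permutations fixing $[q]$ pointwise. Assume also that each sequence determines a set $I$ of $k$ distinct edges between its terms, by a rule that commutes with these permutations. For $n\geq q+h$, let $U_n$ be the average of $s_I$ over the sequences with terms in $[n]$. We call $U_n$ a \emph{symmetric average}. On deleting one element of $[n+1]\setminus[q]$ in all possible ways, we see that $U_{n+1}$ is an average of variables distributed as $U_n$. So Jensen's inequality gives the hypothesis of Lemma \ref{average}. Note also that $\E U_n\le r^k$.

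By a \emph{form of degree $k$} we mean a finite sum $F=\sum_{|I|=k}c_Ix_I$ whose coefficients $c_I$ lie in a Hilbert space. Thus $\E\|F\|^2=\sum_I\|c_I\|^2$.

\begin{lemma}[Tail bound]\label{form}
Let $F$ be a form of degree $k$, and let $V:=\sum_I\|c_I\|^2s_I$. Then $\P(\|F\|>2\eps)\ll r^{k/2}\E\psi(V)$.
\end{lemma}

\begin{proof}
Let $\tilde F:=\sum_Ic_Iy_I$. By Markov's inequality and convexity, the probability is at most $\eps^{-1}\E(\|\tilde F\|-\eps)_+$. We have $\E_\G\|\tilde F\|^2\le V$, and \eqref{four} with $g_i(I)=\|c_I\|\sqrt{s_I}$ gives $\E_\G\|\tilde F\|^4\le(7M)^{4k}V^2$. By H\"older's inequality and \eqref{alpha}, $\E_\G\|\tilde F\|^{2+2\alpha}\le r^{k/2}V^{1+\alpha}$. Finally, $(u-\eps)_+\ll\min(u,u^{2+2\alpha})$.
\end{proof}

The next proposition is a multilinear relative of the Hsu--Robbins theorem \cite{HR}. It is the only place where we use \eqref{tail} as a hypothesis.

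\begin{proposition}[Complete convergence]\label{complete}
Assume \eqref{tail}. Let $k,A\geq1$, and let $F_n$ be forms of degree $k$ with $\E\|F_n\|^2\le A/n$. Then
$$\sum_n\P(\|F_n\|>2\eps r^k)\ll A^2k^2r^{-k/4}.$$
\end{proposition}

\begin{proof}
Let $\omega(T):=\sup_{u\geq T}u\P(s>u)$. This function is bounded and non-increasing, and $\int_1^\infty\omega(T)\,dT/T<\infty$ by \eqref{tail} and Lemma \ref{major}. Choose $T_0\geq1$ so that $\tau:=\E s1_{s>T_0}$ obeys $r+4\tau\le r^{5/4}$. By Chebyshev's inequality, the terms with $n<T_0^{2k}$ contribute $O(Akr^{-2k})$. So assume that $T:=n^{1/(2k)}\geq T_0$.

We apply Lemma \ref{form} to $r^{-k}F_n$, whose coefficients obey $\sum_I\|c_I\|^2\le r^{-2k}A/n$. With $\chi(u):=\min(u^\alpha,u^{-1/2})$ and $\chi(0):=0$, we have
\begin{equation}\label{bias}
\E\psi(V)=\sum_I\|c_I\|^2\,\E s_I\chi(V).
\end{equation}
Fix $I$. For $D\subset I$, let $1_D$ be the indicator of the event $\{e\in I:s_e>T\}=D$. Write $V=\sum_{J\subset D}s_JV_J$, where $V_J\geq0$ does not involve the $s_e$ with $e\in D$. Since $\chi(cu)\le c\chi(u)$ for $c\geq1$,
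$$\E s_I\chi(V)\le\sum_{D\subset I}2^{|D|}\sum_{J\subset D}\E\,1_Ds_I\chi(s_JV_J).$$

Suppose that $J$ is non-empty, and integrate first in one variable $s_e$ with $e\in J$. For every $B\geq0$, a dyadic decomposition gives
$$\E\,s1_{s>T}\chi(Bs)\le4\omega(T)\sum_{l\geq0}\chi(2^lTB)\ll\omega(T).$$
The other variables in $I$ give a factor of at most $\tau^{|D|-1}r^{k-|D|}$. So these terms contribute
$$\ll\omega(T)\sum_{d\geq1}\binom kd4^d\tau^{d-1}r^{k-d}\ll k\,\omega(T)r^{5k/4}.$$

Now suppose that $J$ is empty. Let $V'$ be obtained from $V$ by setting $s_e=1$ for all $e\in I$. Then $V'$ is independent of these $s_e$, it has mean at most $A/n$, and $V_\emptyset\le T^kV'=\sqrt nV'$ when $1_D=1$. Since $\chi(u)\le u^\alpha$, these terms contribute at most $(r+2\tau)^k(An^{-1/2})^\alpha$.

Returning to \eqref{bias} and Lemma \ref{form}, we find that
$$\P(\|F_n\|>2\eps r^k)\ll r^{-k/4}\frac{A^2}n\Big(n^{-\alpha/2}+k\,\omega(n^{1/(2k)})\Big).$$
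The integral test gives $\sum_n\omega(n^{1/(2k)})/n\ll k$, and the claim follows.
\end{proof}

\section{The spectral radius}\label{spec}

In this section we prove Theorem \ref{radius}. For $k\geq1$, consider the sequences $\gamma=(b_0,\ldots,b_k)$ in $[n]$ such that $b_1,\ldots,b_k$ are distinct. We call $\gamma$ a \emph{path} if $b_0\notin\{b_1,\ldots,b_k\}$, and a \emph{lollipop} otherwise. In both cases the $k$ edges $(b_{j-1},b_j)$ have distinct heads, so $\gamma$ is determined by its edge set together with $b_k$. A lollipop is connected and has exactly $k$ vertices.

For an $n\times n$ matrix $Y$, put $Y_\gamma:=\prod_{j=1}^kY_{b_{j-1}b_j}$ and
$$\Gamma_k(Y):=\sum_{\text{paths}}Y_\gamma\,\be_{b_0}\be_{b_k}^*,\qquad\Delta_k(Y):=\sum_{\text{lollipops}}Y_\gamma\,\be_{b_0}\be_{b_k}^*,\qquad\Gamma_0(Y):=1.$$

\begin{lemma}[Invertibility criterion]\label{crit}
If $\|\Gamma_m(Y)\|_{op}+\sum_{k=1}^m\|\Delta_k(Y)\|_{op}<1$ for some $m\geq1$, then $1-tY$ is invertible for all $|t|\le1$.
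\end{lemma}

\begin{proof}
Adding an edge at the start of a path gives either a path or a lollipop. Thus
\begin{equation}\label{step}
Y\Gamma_{k-1}(Y)=\Gamma_k(Y)+\Delta_k(Y).
\end{equation}
Summing over $k$, we obtain
$$(1-tY)\sum_{k=0}^{m-1}t^k\Gamma_k(Y)=1-t^m\Gamma_m(Y)-\sum_{k=1}^mt^k\Delta_k(Y),$$
and the right side is invertible.
\end{proof}

The main estimate is the following.

\begin{proposition}[Lollipop bound]\label{lolli}
Let $r>1$ and $\eps>0$. Almost surely, for all large $n$, we have $\|\Delta_k(\frac1{\sqrt n}X_n)\|_{op}\le\eps r^k$ for every $k\geq1$.
\end{proposition}

To deduce Theorem \ref{radius}, take $\eps<r-1$ and apply Lemma \ref{crit} with $Y=r^{-2}n^{-1/2}X_n$ and $m=n$. Since $\Gamma_n=0$, this shows that almost surely $\rho(\frac1{\sqrt n}X_n)<r^2$ for large $n$. Now let $r\to1$, and use the circular law for the lower bound.

We turn to the proof of the proposition. Let $B_{N,k}$ be the event that $\max_{n\le N}\|\Delta_k(X_n)\|_{op}>2\eps r^kN^{k/2}$. We will show that
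\begin{equation}\label{goal}
\sum_{k\geq1}\sum_{N\geq k}\frac{\P(B_{N,k})}N<\infty.
\end{equation}
This is enough. Indeed, if $\|\Delta_k(\frac1{\sqrt n}X_n)\|_{op}>2\eps r^{2k}$, then $k\le n$ and $B_{N,k}$ holds for all $n\le N\le r^2n$. The sum of $1/N$ over this range is bounded below. By \eqref{goal}, almost surely this can happen for only finitely many $n$, and $r,\eps$ are arbitrary.

Fix $N\geq k$, and put $w:=r^{-1}N^{-1/2}$. Since $\Delta_k$ is multilinear in the entries, the matrices $\Delta_k(X_n)$, $n\le N$, form a martingale when padded with zeroes. For a family $\mathcal L$ of lollipops in $[N]$ with $k$ edges, define
$$Z(\mathcal L):=\Big\|\sum_{\gamma\in\mathcal L}w^ky_\gamma\,\be_{b_0}\be_{b_k}^*\Big\|_{op},\qquad W(\mathcal L):=\sum_{\gamma\in\mathcal L}w^{2k}s_\gamma.$$
We call $W(\mathcal L)$ the \emph{weight} of $\mathcal L$. Let $Z$ be the value of $Z(\mathcal L)$ for the family of all lollipops. Doob's inequality and Lemma \ref{major} give
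\begin{equation}\label{doob}
\P(B_{N,k})\le\eps^{-1}\E\big(\|\Delta_k(wX_N)\|_{op}-\eps\big)_+\le\eps^{-1}\E(Z-\eps)_+.
\end{equation}

The total weight is not small, so the Frobenius norm alone will not control $Z$. We gain instead from the fact that the weight is spread over many vertices.

\begin{lemma}[Moment bounds]\label{moments}
Let $\mathcal L$ be a $\G$-measurable family of weight $W$. Then $\E_\G Z(\mathcal L)^2\le W$. If for every vertex $v$ the members of $\mathcal L$ containing $v$ have weight at most $\lambda$, then
$$\E_\G Z(\mathcal L)^4\le(7M)^{4k}\lambda^{1/2}W^{3/2},\qquad\E_\G Z(\mathcal L)^{2+4\alpha}\le r^{k/2}\lambda^{2\alpha}W.$$
\end{lemma}

\begin{proof}
Let $F$ be the matrix in the definition of $Z(\mathcal L)$. Distinct lollipops with the same $b_k$ have distinct edge sets, so $\E_\G\|F\|_F^2\le W$.

Next we expand $\E_\G\tr FF^*FF^*$ as a sum over quadruples $\gamma_1,\ldots,\gamma_4\in\mathcal L$. In each quadruple, $\gamma_1$ ends where $\gamma_2$ ends, and starts where $\gamma_4$ starts. A term vanishes if some edge lies in exactly one $\gamma_i$. Otherwise it is at most $M^{4k}\prod_iw^k\sqrt{s_{\gamma_i}}$ in magnitude.

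We claim that in a non-vanishing term some vertex of $\gamma_1$ lies in two of $\gamma_2,\gamma_3,\gamma_4$. Suppose not. Each edge of $\gamma_1$ lies in another $\gamma_i$, and so do both its endpoints. Hence each vertex of $\gamma_1$ lies in $\gamma_i$ for exactly one $i\in\{2,3,4\}$, and adjacent vertices have the same $i$. By connectedness $i$ is constant. But $i=4$ at the start of $\gamma_1$ and $i=2$ at its end, a contradiction.

Fix this vertex $v$ and the three indices concerned, and let $W_v\le\lambda$ be the weight of the members of $\mathcal L$ containing $v$. We apply \eqref{four}, where $g_i(I)$ is the sum of $w^k\sqrt{s_\gamma}$ over the $\gamma\in\mathcal L$ with edge set $I$. For the three chosen indices we also require $\gamma$ to contain $v$. An edge set comes from at most $k$ lollipops, so $\|g_i\|_{\ell^2}^2$ is at most $kW_v$ for those indices and at most $kW$ for the remaining one. Since $\sum_vW_v=kW$,
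$$\E_\G\tr FF^*FF^*\le3k^2(49M^4)^k\sum_vW_v^{3/2}W^{1/2}\le3k^3(49M^4)^k\lambda^{1/2}W^{3/2}.$$
As $3k^3\le49^k$, this proves the fourth moment bound.

Finally, let $p:=2+4\alpha\le8/3$ and $\nu:=4-8/p\in[0,1]$. We have $\frac{1-\nu}2+\frac\nu4\le\frac1p$. So H\"older's inequality, for the conditional $L^p$ norms, gives
$$\|Z(\mathcal L)\|_p\le\|Z(\mathcal L)\|_2^{1-\nu}\|Z(\mathcal L)\|_4^\nu\le(7M)^{k\nu}\lambda^{\nu/8}W^{1/p}.$$
Since $\nu p=16\alpha$, the last bound follows from \eqref{alpha}.
\end{proof}

Let $\theta_v$ be the weight of all lollipops containing $v$. We sort the lollipops by the largest value of $\theta_v$ on their vertices. Let $\mathcal L_*$ consist of those for which this value exceeds $1$. For $\lambda=1,\frac12,\frac14,\ldots$, let $\mathcal L_\lambda$ consist of those for which it lies in $(\lambda/2,\lambda]$. The remaining lollipops have $y_\gamma=0$. Put $\eps_\lambda:=(1-2^{-\alpha/2})\eps\lambda^{\alpha/2}$, so that $\sum_\lambda\eps_\lambda=\eps$. Then
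$$(Z-\eps)_+\le Z(\mathcal L_*)+\sum_\lambda(Z(\mathcal L_\lambda)-\eps_\lambda)_+.$$
By Lemma \ref{moments}, $\E_\G Z(\mathcal L_*)\le W(\mathcal L_*)^{1/2}\le\sum_{v:\theta_v>1}\theta_v^{1/2}$. The same lemma gives
$$\E_\G(Z(\mathcal L_\lambda)-\eps_\lambda)_+\le\eps_\lambda^{-1-4\alpha}r^{k/2}\lambda^{2\alpha}W(\mathcal L_\lambda)\ll r^{k/2}\lambda^\alpha\sum_{v:\lambda/2<\theta_v\le\lambda}\theta_v.$$
Adding these bounds, we get $\E_\G(Z-\eps)_+\ll r^{k/2}\sum_v\psi(\theta_v)$. By \eqref{doob} and symmetry,
$$\frac{\P(B_{N,k})}N\ll r^{k/2}\E\psi(\theta_1).$$

At most $k^2N^{k-1}$ lollipops contain the vertex $1$. Hence $\theta_1\le k^2r^{-2k}U_N/N$, where $U_N$ is the average of $s_\gamma$ over these lollipops. This is a symmetric average with $q=1$ and $h=k-1$. Lemma \ref{average}, applied to $k^2r^{-2k}U_N$, now gives
$$\sum_{N\geq k}\frac{\P(B_{N,k})}N\ll r^{k/2}\cdot k^2r^{-2k}\cdot r^k=k^2r^{-k/2}.$$
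Summing over $k$ yields \eqref{goal}. This proves Proposition \ref{lolli} and Theorem \ref{radius}.

\section{Small perturbations}\label{small}

In this section we prove parts (i) and (ii) of Theorem \ref{main}. Part (i) will come from Theorem \ref{general}, which is proved independently in Section \ref{arb}. Part (ii) will come from the following almost sure counterpart.

\begin{proposition}[Almost sure stability]\label{as}
Fix $\eta>0$. Let $K_n$ be compact sets of diameter $O(1)$ whose open $\eta$-neighbourhoods $\Omega_n$ lie in $\{|z|\geq1+\eta\}$ and contain no eigenvalue of $C_n$. Suppose that $L(z):=R_n(z)-z^{-1}$ obeys $\|L(z)\|_F=O(1)$ uniformly on $\Omega_n$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $x$ satisfies \eqref{tail};
\item[(b)] there are sets $Q_n\subset[n]$ of size $O(1)$ such that the entries of $L(z)$ outside $Q_n\times Q_n$ are $O(1/n)$, uniformly on $\Omega_n$.
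\end{enumerate}
Then almost surely, for large $n$, none of the matrices $\frac t{\sqrt n}X_n+C_n$ with $|t|\le1$ has an eigenvalue in $K_n$.
\end{proposition}

\subsection{Deduction of the theorem}

Let $\|C_n\|_F=O(1)$. By Schur's inequality the squared moduli of the eigenvalues of $C_n$ have bounded sum, so $C_n$ has $O(1)$ eigenvalues with $|z|\geq1+3\eps$. Let $0<\eta<\eps/4$ and $B:=\sup_n\|C_n\|_{op}+1+4\eps$. Let $K_n$ be the set of $z$ with $1+2\eps\le|z|\le B$ that lie at distance at least $2\eta$ from the spectrum of $C_n$.

We first check that $\|R_n(z)\|_{op}=O(1)$ on $\Omega_n$, by the usual proof of Carleman's inequality. Let $A:=C_n/z$ have eigenvalues $\mu_i$, and let $\sigma_1\geq\dots\geq\sigma_n$ be the singular values of $1-A$. From $\sigma\le e^{(\sigma^2-1)/2}$ we get
$$\|(1-A)^{-1}\|_{op}=\frac{\sigma_1\cdots\sigma_{n-1}}{|\det(1-A)|}\le\frac{\exp(\frac12+\frac12\|A\|_F^2)}{\prod_i|(1-\mu_i)e^{\mu_i}|}.$$
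Here $|1-\mu_i|\gg1$ and $|\mu_i|\ll1$. So the denominator is at least $\exp(-O(\sum_i|\mu_i|^2))\gg1$, as required.

It follows that $L(z)=z^{-1}C_nR_n(z)$ has bounded Frobenius norm. Hence $\|R_n(z)\|_F\le\sqrt n/(1+\eta)+O(1)$, and Theorem \ref{general} applies. Next, the identity
$$L(z)=z^{-2}\big(C_n+C_nR_n(z)C_n\big)$$
shows that (b) holds if $C_n$ has $O(1)$ non-zero entries, or if all its entries are $O(1/n)$. So Proposition \ref{as} applies in each case of Theorem \ref{main}(ii).

Suppose that no eigenvalue of $\frac t{\sqrt n}X_n+C_n$ meets $K_n$ for $0\le t\le1$. By continuity, the number of eigenvalues in each component of $\C\setminus K_n$ does not depend on $t$. These components are $\{|z|<1+2\eps\}$, $\{|z|>B\}$, and the components of a union of $O(1)$ disks of radius $2\eta$ centred at the outliers of $C_n$. Therefore $d_n\le C\eta$, with $C$ independent of $\eta$. Letting $\eta\to0$ along a sequence proves (i) and (ii).

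\subsection{Proof of Proposition \ref{as}}

Fix $1<r<1+\eta$ and a small $\eps>0$, and let $k_n:=\lceil\log^2n\rceil$. Put $Y(z):=\frac1{\sqrt n}R_n(z)X_n$, so that
\begin{equation}\label{factor}
z-C_n-\tfrac t{\sqrt n}X_n=(z-C_n)(1-tY(z)).
\end{equation}
By Lemma \ref{crit}, it is enough to show that almost surely
\begin{equation}\label{goal2}
\sup_{z\in K_n}\Big(\|\Gamma_{k_n}(Y(z))\|_{op}+\sum_{k\le k_n}\|\Delta_k(Y(z))\|_{op}\Big)\le O(\eps)+o(1).
\end{equation}

Substitute $R_n=z^{-1}+L$ in each of the $k$ factors, and let $S\subset[k]$ be the set of factors in which $L$ is chosen. Writing $m:=|S|$, we get $\Delta_k(Y(z))=\sum_Sz^{m-k}\Delta_{k,S}(z)$, where
\begin{equation}\label{expand}
\Delta_{k,S}(z):=n^{-k/2}\sum_{\gamma,a}\ \prod_{j\in S}L_{b_{j-1}a_j}(z)\prod_{j=1}^kx_{a_jb_j}\ \be_{b_0}\be_{b_k}^*.
\end{equation}
Here $\gamma$ runs over lollipops, $a_j$ runs over $[n]$ for $j\in S$, and $a_j:=b_{j-1}$ for $j\notin S$. Define $\Gamma_{k,S}$ in the same way with paths.

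The column indices $b_1,\ldots,b_k$ are distinct, so these are forms of degree $k$. We regard their coefficients as lying in the Hilbert space $\mathcal H$ of square-integrable matrix-valued functions on $\Omega_n$, with the Frobenius norm. The set $\Omega_n$ has area $O(1)$. By the mean value inequality, $\sup_{K_n}\|F(z)\|_{op}\ll\|F\|_{\mathcal H}$ for holomorphic $F$.

We need two counting facts. First, a given monomial $x_I$ occurs at most $k^m$ times in a given entry of \eqref{expand}. To see this, start from $b_k$ and work backwards. Given $I$, the head $b_j$ determines $a_j$. This determines $b_{j-1}$ if $j\notin S$, and there are at most $k$ choices for $b_{j-1}$ if $j\in S$. By Cauchy--Schwarz, the coefficient $c_I(z)$ of $x_I$ therefore obeys
\begin{equation}\label{coef}
\|c_I(z)\|_F^2\le k^mn^{-k}\sum_{(\gamma,a)\text{ giving }I}\ \prod_{j\in S}|L_{b_{j-1}a_j}(z)|^2.
\end{equation}
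The same holds for $\Gamma_{k,S}$.

Second, let $\ell\geq0$ be a function on $[n]^2$ with total sum at most $\kappa$. Then
\begin{equation}\label{count}
n^{-k}\sum_{\gamma,a}\prod_{j\in S}\ell(b_{j-1},a_j)\le
\begin{cases}\kappa^mn^{1-m}&\text{for paths},\\ k\kappa^mn^{-\max(1,m-1)}&\text{for lollipops, if }m\geq1.\end{cases}
\end{equation}
Indeed, a path has $k+1$ vertices, of which $m$ have the form $b_{j-1}$ with $j\in S$. A lollipop has $k$ vertices, of which at least $\max(1,m-1)$ have this form, and there are $k$ choices of $l$ with $b_0=b_l$. Summing over these vertices and the $a_j$ costs at most $\kappa^m$, and each other vertex costs at most $n$.

We use \eqref{count} with $\ell(b,a)=|L_{ba}(z)|^2$ and $\kappa=O(1)$, and treat the terms of \eqref{goal2} in turn.

\emph{The path term.} By \eqref{coef}, \eqref{count} and the binomial theorem, the $L^2(\P)$ norm of $\|\Gamma_{k_n}(Y)\|_{\mathcal H}$ is
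$$\ll\sqrt n\Big(\frac1{1+\eta}+\sqrt{\frac{\kappa k_n}n}\Big)^{k_n}\ll n^{-10}.$$
So this term is almost surely $o(1)$, by the Borel--Cantelli lemma.

\emph{The terms with $m\geq3$.} The sum of $\|\Delta_{k,S}\|_{\mathcal H}$ over $k\le k_n$ and $|S|\geq3$ has $L^2(\P)$ norm
$$\ll\sum_{k\le k_n}\sum_{m=3}^kk^m\big(k^{m+1}\kappa^mn^{1-m}\big)^{1/2}\ll\frac{\log^{O(1)}n}n.$$
This too is almost surely $o(1)$.

\emph{The terms with $m=0$.} We have $\Delta_{k,\emptyset}=\Delta_k(\frac1{\sqrt n}X_n)$. By Proposition \ref{lolli}, these terms almost surely contribute at most $\sum_k\eps r^k(1+\eta)^{-k}=O(\eps)$ for large $n$.

\emph{The terms with $m=1,2$.} We claim that for each $k$ and each such $S$,
\begin{equation}\label{claim}
\sum_n\P\big(\|\Delta_{k,S}\|_{\mathcal H}>2\eps r^k\big)\ll k^{O(1)}r^{-k/4}.
\end{equation}
There are at most $k^2$ choices of $S$. So \eqref{claim} and the Borel--Cantelli lemma show that, almost surely for large $n$, these terms contribute $O(\sum_k\eps k^2r^k(1+\eta)^{-k})=O(\eps)$. This gives \eqref{goal2}.

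It remains to prove \eqref{claim}. By \eqref{coef} and \eqref{count}, $\E\|\Delta_{k,S}\|_{\mathcal H}^2\ll k^3/n$. In case (a), the claim is then Proposition \ref{complete}.

In case (b), we may enlarge the $Q_n$ to have a common size $q$. Permuting rows and columns simultaneously does not change the probabilities in \eqref{claim}, so we may take $Q_n=[q]$. Then $|L_{ba}(z)|^2\ll\ell(b,a):=n^{-2}+1_{a,b\in[q]}$, and $\ell$ has total sum $O(1)$. By \eqref{coef}, the quantity $V$ of Lemma \ref{form} for $r^{-k}\Delta_{k,S}$ obeys
$$V\ll k^2r^{-2k}n^{-k}\sum_{\gamma,a}\ \prod_{j\in S}\ell(b_{j-1},a_j)\prod_{j=1}^ks_{a_jb_j}.$$

Split the sequences $(\gamma,a)$ into orbits under the permutations fixing $[q]$ pointwise. An orbit is specified by the coincidences among the $b_j$ and the at most two free $a_j$, and by the places where the elements of $[q]$ occur. So there are $k^{O(1)}$ orbit types, independent of $n$. The product of the values of $\ell$ is constant on each orbit. By \eqref{count}, we conclude that
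$$V\ll k^3r^{-2k}\sum_{\mathcal O}\frac{U_n^{\mathcal O}}n,$$
where $U_n^{\mathcal O}$ is the symmetric average over the orbit $\mathcal O$, and empty orbits are omitted. Lemma \ref{average} gives $\sum_n\E\psi(V)\ll k^{O(1)}r^{-k}$, and \eqref{claim} follows from Lemma \ref{form}. The proof of Proposition \ref{as} is complete.

\section{Necessity of the tail condition}

In this section we prove Theorem \ref{main}(iii). The perturbation will be chosen, for each $n$, to have the best chance of detecting a large entry in the last row of $X_n$. The next lemma turns a large entry into an outlier.

\begin{lemma}[Forcing an outlier]\label{montel}
There is an absolute constant $B\geq1$ with the following property. Let $Y$ be a square matrix with $\rho(Y)\le R$, where $R>0$, and let $u,v$ be vectors with $v^*u=0$ and $|v^*Yu|>BR^2$. Then at least one of $Y+uv^*$ and $Y-uv^*$ has spectral radius greater than $R$.
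\end{lemma}

\begin{proof}
By scaling we may take $R=1$. The function
$$h(\zeta):=v^*(\zeta^{-1}-Y)^{-1}u=(v^*Yu)\zeta^2+O(|\zeta|^3)$$
is holomorphic for $|\zeta|<1$. As in \cite[Lemma 2.1]{Tao}, we have $\det(z-Y\mp uv^*)=\det(z-Y)(1\mp h(1/z))$ for $|z|>1$. If both spectral radii are at most $1$, then $h$ omits the values $1$ and $-1$. By Montel's theorem, the holomorphic functions on the unit disk that vanish at $0$ and omit $\pm1$ form a locally bounded family. So their second Taylor coefficients are bounded.
\end{proof}

Let $D:=(8B)^2$. For $n\geq2$, choose $m_n\in[n-1]$ to maximise $m\P(|x|^2>Dnm)$, and call the maximum $\pi_n$. We claim that if \eqref{tail} fails, then $\sum_n\pi_n=\infty$.

To see this, put $g(T):=\sup_{T\le u\le T^{3/2}}u\P(|x|^2>u)\le1$. Let $n$ be large, and let $Dn\le T\le D(n+1)$ and $T\le u\le T^{3/2}$. Then $m:=\lfloor u/(Dn)\rfloor$ lies in $[n-1]$, so
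$$u\P(|x|^2>u)\le2Dnm\,\P(|x|^2>Dnm)\le2Dn\pi_n.$$
If $\sum_n\pi_n$ were finite, it would follow that $\int_1^\infty g(T)\,dT/T<\infty$. The supremum in \eqref{tail} is at most $\sum_{p\geq0}g(T^{(3/2)^p})$, and the $p$th term has integral $(2/3)^p\int_1^\infty g(T)\,dT/T$. So \eqref{tail} would hold. This proves the claim.

Write $m=m_n$ and $S_n:=x_{n1}+\dots+x_{nm}$. For $j\le m$, consider the event that $|x_{nj}|>8B\sqrt{nm}$ and $|S_n-x_{nj}|\le4B\sqrt{nm}$. By independence and Chebyshev's inequality, it has probability at least $\frac34\pi_n/m$. Two such events occur together with probability at most $(\pi_n/m)^2$, and $\pi_n\le1/D$ by Markov's inequality. Bonferroni's inequality gives
$$\P\big(|S_n|>4B\sqrt{nm_n}\big)\geq\tfrac34\pi_n-\tfrac12\pi_n^2\geq\tfrac12\pi_n.$$
The $S_n$ involve different rows, so they are independent. By the second Borel--Cantelli lemma, almost surely $|S_n|>4B\sqrt{nm_n}$ for infinitely many $n$.

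Now let $u_n:=m_n^{-1/2}(\be_1+\dots+\be_{m_n})$. Then $\be_n^*u_n=0$ and $\be_n^*\frac1{\sqrt n}X_nu_n=S_n/\sqrt{nm_n}$. We apply Theorem \ref{radius} and Lemma \ref{montel} with $R=2$. Almost surely, there are infinitely many $n$ for which $\rho(\frac1{\sqrt n}X_n\pm u_n\be_n^*)>2$ for at least one choice of sign. If the signs are chosen uniformly at random, independently of each other and of the matrix, then almost surely infinitely many of these choices succeed. By Fubini's theorem, the same is true for some deterministic sequence of signs. The matrices $C_n:=\pm u_n\be_n^*$ with these signs prove Theorem \ref{main}(iii).

\begin{remark}\label{sharp}
Lemma \ref{montel} also shows that the second bound in \eqref{res} is sharp. Let $x$ be unbounded, say gaussian, and let $C_n=\pm\sqrt n\be_1\be_2^*$. For $|z|\geq2$ we have $\|R_n(z)\|_F^2=n(|z|^{-2}+|z|^{-4})\le n/2$ and $\|R_n(z)\|_{op}=O(\sqrt n)$. But on the event $|x_{21}|>9B$, for large $n$, one of the two signs almost surely produces an eigenvalue outside the circle $K_n=\{|z|=3\}$. So the conclusion of Theorem \ref{general} fails for at least one sign.
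\end{remark}

\section{Non-zero mean}

We can now quickly prove Theorem \ref{mean}. The matrix $C_n=\mu\sqrt n\phi_n\phi_n^*$ has the simple eigenvalue $\mu\sqrt n$, and its other eigenvalues vanish. Moreover,
$$R_n(z)-\frac1z=\Big(\frac1{z-\mu\sqrt n}-\frac1z\Big)\phi_n\phi_n^*.$$
Fix $\eta>0$, and let $K_n$ be either of the circles $|z|=1+2\eta$ and $|z-\mu\sqrt n|=2\eta$. For large $n$, all entries of the displayed matrix are $O(1/n)$ on $\Omega_n$. So Proposition \ref{as}(b) applies, with $Q_n$ empty. By continuity in $t$, almost surely for large $n$, the first circle encloses exactly $n-1$ eigenvalues of $\frac1{\sqrt n}X_n+C_n$ and the second encloses exactly one. Letting $\eta\to0$ along a sequence finishes the proof.

\section{Arbitrary perturbations}\label{arb}

Finally we prove Theorem \ref{general}. Its last assertion follows from the first by continuity in $t$. We can cover $K_n$ by $O(1)$ closed disks of radius $\eta/2$ centred in $K_n$, and we can translate $C_n$ by a scalar. So we may assume that $K_n$ is the disk $\{|z|\le\eta/2\}$ and that \eqref{res} holds on $\Omega:=\{|z|<\eta\}$.

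Put $A=A_n(z):=\frac1{\sqrt n}R_n(z)$, so that $\|A\|_F^2\le1-\delta$ and $\|A\|_{op}=o(1)$. By \eqref{factor}, we must show that with probability $1-o(1)$ the function
$$q_n(z,t):=\det(1-tAX_n)=\sum_{k=0}^n(-t)^kP_k(AX_n)$$
has no zero with $|z|\le\eta/2$ and $|t|\le1$. Here $P_k$ denotes the sum of the principal $k\times k$ minors.

\subsection{Tightness}

By the Cauchy--Binet formula, $P_k(AX_n)=\sum_{|I|=|J|=k}\det A_{J,I}\det(X_n)_{I,J}$, where $I,J\subset[n]$. The monomials in the minors of $X_n$ are distinct and multilinear, hence orthonormal. Therefore
\begin{equation}\label{binet}
\E|P_k(AX_n)|^2=k!\sum_{I,J}|\det A_{J,I}|^2=k!\,P_k(AA^*)\le\|A\|_F^{2k},
\end{equation}
and different values of $k$ give orthogonal terms. Thus $\E|q_n(z,t)|^2\le(1-(1-\delta)|t|^2)^{-1}$ for $|t|<t_0:=(1-\delta)^{-1/2}$. By the mean value inequality and Montel's theorem, the $q_n$ are tight in the space of holomorphic functions on $\Omega\times\{|t|<t_0\}$.

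Having a zero in a given compact set is a closed condition in this space. So it is enough to show that every subsequential limit in law $q$ almost surely has no zeroes. Note that $q(z,0)=1$. If $q$ vanishes at some point, then by Hurwitz's theorem $q(z,\cdot)$ has a zero for all $z$ in an open set, and hence for some $z$ with rational coordinates. It therefore suffices to treat one fixed $z$.

Define $p_k$ by $\log q(z,t)=-\sum_{k\geq1}p_kt^k/k$ for small $t$. We will show that
\begin{equation}\label{pk}
\E|p_k|^2\le(k+1)(1-\delta)^k.
\end{equation}
The series then converges almost surely for all $|t|<t_0$. By analytic continuation $q(z,\cdot)$ is its exponential, and so has no zeroes.

\subsection{Traces}

Fix $k$; constants may now depend on it. By Newton's identities, $\tr(AX_n)^k$ is a fixed polynomial in $P_1(AX_n),\ldots,P_k(AX_n)$. So it converges in law to $p_k$ along the subsequence. As in \cite{BCG}, we truncate at the level of these coefficients. Let $X_n'$ be obtained by replacing $x$ by $x':=x1_{|x|\le T}-\E x1_{|x|\le T}$, which has variance at most $1$. The computation \eqref{binet} gives
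$$\E|P_j(AX_n)-P_j(AX_n')|^2\le j^2\,\E|x-x'|^2,$$
which tends to zero as $T\to\infty$, uniformly in $n$. Since these coefficients are tight, $\tr(AX_n)^k-\tr(AX_n')^k$ tends to zero in probability as $T\to\infty$, uniformly in $n$. By Fatou's lemma, \eqref{pk} thus reduces to the following statement.

\begin{lemma}[Trace bound]
For fixed $k$ and $T$, we have $\E|\tr(AX_n')^k|^2\le(k+1)(1-\delta)^k+o(1)$.
\end{lemma}

\begin{proof}
Write $\tr(AX_n')^k=\sum\prod_{h=1}^kA_{j_{h-1}i_h}x'_{i_hj_h}$, with $h$ read cyclically, and multiply by the complex conjugate. This gives $2k$ positions $h$, arranged in two cycles of length $k$.

Expand the expectation in cumulants. Joint cumulants of distinct entries vanish, as does the mean. So we obtain $\sum_\pi\kappa_\pi\Sigma_\pi$, where $\pi$ runs over the partitions of the $2k$ positions into blocks of size at least two. Here $\kappa_\pi=O(1)$ is a product of joint cumulants of $x'$ and $\overline{x'}$, and $|\kappa_\pi|\le1$ if $\pi$ is a pairing. The quantity $\Sigma_\pi$ is the unrestricted sum, over one row index $i$ and one column index $j$ for each block, of a product of $2k$ entries of $A$ or $\overline A$. View these indices as vertices and these entries as edges. We obtain a bipartite multigraph, in which the degree of each vertex is the size of its block.

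Suppose that some vertex has degree $d\geq3$. Freeze its index and apply Lemma \ref{cs} to the other indices. Each edge at the frozen vertex gives the norm of a row or column of $A$, and each other edge gives $\|A\|_F\le1$. Bound $d-2$ of the row or column norms by $\|A\|_{op}$, and sum over the frozen index by Cauchy--Schwarz. This gives $|\Sigma_\pi|\le\|A\|_{op}^{d-2}=o(1)$.

Otherwise $\pi$ is a pairing, and the graph is a union of even cycles. Each cycle contributes the trace of a product of copies of $A$, $\overline A$, $A^T$ and $A^*$. For a cycle of length $l$ this is at most $\|A\|_F^2\|A\|_{op}^{l-2}$ in magnitude. So $\Sigma_\pi=o(1)$ unless all cycles have length two, and in that case $|\Sigma_\pi|\le(1-\delta)^k$.

View the pairing $\pi$ as an involution without fixed points. All cycles have length two exactly when $\pi(h)=\pi(h-1)+1$ for every $h$, that is, when $\pi$ commutes with the cyclic shift of the positions. There are $k$ such involutions that exchange the two cycles of positions. There is at most one that preserves them, namely the half-turn on each. The lemma follows.
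\end{proof}

This establishes \eqref{pk}, and with it Theorem \ref{general}.

\end{document}
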